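\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\VI}{V_{\rm I}}
\newcommand{\VII}{V_{\rm II}}

\begin{document}

\title{The complete high-overtone spectrum and grey-body factors of axial perturbations of regular black holes in asymptotically safe gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The axial quasinormal modes (QNMs) of the regular black hole of Bonanno, Malafarina and Panassiti are known numerically up to the ninth overtone. We determine the whole high-overtone spectrum analytically, with error estimates, for every multipole and every value of the deviation parameter $\xi>0$ up to extremality. Below extremality the frequencies circle the points $-i\kappa n$, where $\kappa$ is the surface gravity, within a distance of order $1/\log^2 n$. Most of them lie beyond the branch cut and are not QNMs. For almost every $\xi$, only about $Cn/\log n$ of the first $n$ remain on the physical sheet, with $C$ explicit. For a dense set of $\xi$, and for the extremal black hole, the tower of overtones terminates. With the other axial potential in use, the distance is of order $1/n^2$ and generically one third of the modes remain. We also derive the high-frequency behavior of the grey-body factors, and a correspondence with the overtones that is asymptotically exact at fixed multipole number.
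\end{abstract}

\maketitle

\section{Introduction}

Gravitational collapse in general relativity ends in a singularity under very general conditions \cite{Penrose}, and quantum gravity is expected to change this outcome. Regular black holes (BHs), which go back to Bardeen \cite{Bardeen}, describe such a change at the level of the metric. Asymptotically safe gravity produces them through the weakening of the Newton coupling at high energy \cite{BR}. In this framework, Bonanno, Malafarina and Panassiti (BMP) obtained an explicit exterior metric from the collapse of dust \cite{BMP}.

Quasinormal modes (QNMs) are a standard probe of such geometries \cite{BCS}, and overtones respond to a deformation much more strongly than the fundamental mode \cite{Outburst}. For the BMP metric, Stashko computed the first overtones of test fields and found that they spiral as the deviation parameter $\xi$ varies \cite{Stashko}. The two lowest axial gravitational modes were computed in \cite{Lut}. Shi, Wang, Xiong and Li \cite{Shi} derived a different axial potential and followed its spectrum to $n=6$ for $\ell=2$ and to $n=9$ for $\ell=3$, where they observed an outburst of overtones. They also tested the large-$\ell$ correspondence between QNMs and grey-body factors of Konoplya and Zhidenko \cite{KZ}. These studies leave the rest of the tower undetermined.

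Highly damped modes are usually treated by the monodromy method \cite{MN,AH}, which has been applied to regular BHs in \cite{NT,LW,DPS}. Complex singularities also govern high overtones in anti-de Sitter space \cite{CHK,LX}. The closest result to ours is that of Della Rocca, Pani and Sanna \cite{DPS}. They considered a scalar field on nonextremal regular BHs whose metric functions have power-law singularities at complex radius. They derived $\Re\omega_n\to0$ and $\Im\omega_n\simeq-\kappa n$, and saw numerically that the real part oscillates as it decays. Gravitational perturbations and degenerate horizons were left open. The BMP metric lies outside their class, because its singularities are logarithmic. Moreover, the limit $\Re\omega_n\to0$ places the modes on the branch cut of the Green function, so the next term decides whether they are QNMs at all.

Here we obtain that term for the BMP metric, for both axial potentials, and we prove that there are no other large QNMs. The frequencies are given in Eqs.~\eqref{mainI} and \eqref{mainII}. The number of them on the physical sheet depends on the arithmetic nature of one geometric constant, and for the potential of \cite{Shi} it obeys Eq.~\eqref{count}. We use the monodromy condition of Motl and Neitzke \cite{MN}, but we prove that the required contour exists and replace WKB matching by convergent iterations. No numerical computation is involved.

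Sections~\ref{sec:bg} and \ref{sec:pert} introduce the metric and the wave equations. Section~\ref{sec:methods} develops the analytic tools. We apply them to the QNMs in Sec.~\ref{sec:qnm} and to the grey-body factors in Sec.~\ref{sec:gb}, and we conclude in Sec.~\ref{sec:concl}. We set $G=c=1$. All error terms refer to fixed $M$, $\xi$ and $\ell$.

\section{Background}
\label{sec:bg}

The BMP metric is \cite{BMP}
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f=1-\frac{r^2}{3\xi}\,u,\qquad u=\log\Big(1+\frac{a^3}{r^3}\Big),
\end{equation}
where $a=(6M\xi)^{1/3}$. For $0<\xi<\xi_{cr}\simeq0.4565M^2$ it has an inner horizon $r_-$ and an event horizon $r_h$, with surface gravity $\kappa=f'(r_h)/2$. The two merge at $\xi_{cr}$. Since $\log(1+y^3)<y^2$ for $y>0$, the existence of a horizon implies
\begin{equation}
\mu\equiv 2M/a>1 .
\end{equation}

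The function $f$ has a logarithmic branch point at $r_b=ae^{i\pi/3}$. Let $x=\int dr/f$ be the tortoise coordinate, real outside the horizon. We continue it through large $|r|$ to the ray $\arg r=\pi/3$, and then inward to $r_b$. We fix the real integration constant so that $x(r_b)=ih$, with
\begin{equation}
\label{h}
h=\frac{\sqrt3\,a}{2}+\frac{2\pi M}{3}-\Im\int_{r_b}^{\infty e^{i\pi/3}}\Big(\frac1f-1-\frac{2M}{r}\Big)dr .
\end{equation}
The results will be expressed through
\begin{equation}
\label{defs}
\alpha=\frac{2\kappa h}{\pi},\qquad
\varphi=\frac{\pi}{6}-\frac{\sqrt3\,a}{4M},\qquad
L(y)=W\Big(\frac{2\xi}{a}\,e^{2+\gamma_E-a/(4M)}\,y\Big).
\end{equation}
Here $\gamma_E$ is Euler's constant and $W$ is the Lambert function, so $L(y)=\log y+O(\log\log y)$. The inequality $\mu>1$ gives $|\varphi|<\pi/6$. We show below that $0<\alpha<1$ for $\xi<\xi_{cr}$.

\section{Perturbation equations for the gravitational field}
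\label{sec:pert}

Axial perturbations with time dependence $e^{-i\omega t}$ obey
\begin{equation}
\label{master}
\frac{d^2\Psi}{dx^2}=(k^2+V)\Psi,\qquad k=i\omega .
\end{equation}
The potential depends on how the effective anisotropic fluid is perturbed. The potential of Ref.~\cite{Shi} is
\begin{equation}
\VI=f\Big[\frac{\ell(\ell+1)}{r^2}-\frac{f'}{r}+f''\Big],
\end{equation}
while the ansatz of Refs.~\cite{CC,Lut} leads to the generalized Regge-Wheeler potential
\begin{equation}
\VII=f\Big[\frac{\ell(\ell+1)-2+2f}{r^2}-\frac{f'}{r}\Big].
\end{equation}
We take both as given and treat them together.

For $\Im\omega>0$, let $\Psi_\infty\sim e^{kx}$ be the solution that decays at infinity and $\Psi_h\sim e^{-kx}$ the one that decays at the horizon. We continue both in $\omega$ through the positive real axis. The physical sheet is cut, as usual, along the negative imaginary axis. By a QNM we mean a frequency with $\Re\omega>0$ at which the two solutions are proportional. Each QNM has a mirror image $-\bar\omega$, and we do not count points on the cut. Self-adjointness and flux conservation force $\Im\omega<0$, so QNMs lie in $0<\arg k<\pi/2$.

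If the continuation is carried on to $\Re\omega<0$, the zeros of the Wronskian found there belong to the adjacent sheet and are not QNMs. Such unconventional modes are known for Schwarzschild and charged BHs \cite{Leung,RNKN}.

\section{Methods}
\label{sec:methods}

\subsection{The potential near the branch point}

Put $s=x-ih$ and $w=3\xi/r_b^2-u$. Since $r=r_b(1-e^u)^{-1/3}$, the branch point is approached as $\Re w\to+\infty$. For bounded $\Im w$,
\begin{equation}
f=\frac{r_b^2}{3\xi}\,w\,[1+O(e^{-w})],\qquad
\frac{ds}{dw}=-s_0\frac{e^{-w}}{w}[1+O(e^{-w})],
\end{equation}
where
\begin{equation}
s_0=\frac{\xi}{r_b}e^{3\xi/r_b^2}=\frac{\xi}{a}\,e^{-a/(4M)}e^{i(\varphi-\pi/2)} .
\end{equation}
The error terms are holomorphic and may be differentiated. Integration gives
\begin{equation}
\label{sw}
s=s_0\frac{e^{-w}}{w}\Big[1-\frac1w+O(w^{-2})\Big],\qquad \arg s=\Im u-\frac\pi3+o(1).
\end{equation}
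Thus $d\log s/dw=-1+O(1/w)$, and $w$ is a holomorphic function of small $s$ in a sector of any fixed opening.

Next we use $f'=d\log f/dx$ and $ff''=df'/dx$. Up to relative errors $O(we^{-w})$ they give $f'=-e^w/s_0$ and $ff''=we^{2w}/s_0^2$. Hence
\begin{equation}
\label{local}
s^2\VI=\frac{1}{w+2}+O(w^{-3}),\qquad
s\VII=\frac{r_b}{3\xi}\,[1+O(w^{-1})].
\end{equation}

\subsection{Continuation in the tortoise coordinate}
\label{sec:global}

Let $p=\pi/\kappa$. We now show that no other singularity intervenes, in the following sense.

\begin{itemize}
\item[(i)] For $\xi<\xi_{cr}$ one has $0<h<p/2$. The function $r(x)$ is holomorphic and $ip$-periodic on $\Re x\le0$, except at the points $\pm ih+ip\mathbb Z$. For $\xi=\xi_{cr}$ one has $h>0$, and $r(x)$ is holomorphic on $\Re x\le0$ except at $\pm ih$.
\item[(ii)] Continued through the gap $(-ih,ih)$, the function $r(x)$ is holomorphic on $\Re x\ge0$ except at $\pm ih$.
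\end{itemize}
The same then holds for $V$, and near $ih$ it is given by Eq.~\eqref{local} with $-3\pi/2\le\arg s\le\pi/2$.

We work with $\zeta=a/r$, for which
\begin{equation}
dx=\frac{a\,d\zeta}{P},\qquad P=-\zeta^2f=\mu u-\zeta^2,\qquad u=\log(1+\zeta^3).
\end{equation}
Write $b=e^{i\pi/3}$, so that $r_b$ corresponds to $\bar b$. The horizons are at $\zeta_h\le\zeta_-$. Two facts are used repeatedly. First, along a segment with unit tangent $v$, the derivative of $\Re x$ has the sign of $G=\Re(\bar vP)$. Second, the number of preimages of a point under a holomorphic map is locally constant away from the boundary values of the map.

\emph{The left half-plane.} Let $D_L$ be the half-plane $\Re\zeta>0$ with the closed triangle $(0,b,i\sqrt3)$ and its mirror image removed. We continue $u$ into $D_L$ from the positive axis. Then $\pi<\Im u<2\pi$ wherever $\pi/3<\arg\zeta\le\pi/2$. Direct substitution gives
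\begin{equation}
\label{left}
\begin{aligned}
b\to0:&\quad 2G=|\zeta|^2-\mu u,\\
b\to i\sqrt3:&\quad 2G=\mu(\sqrt3\Im u-\Re u)-(2+2\tau-\tau^2),\qquad \tau=|\zeta-b|\le1,\\
i\sqrt3\to i\infty:&\quad G=\mu\Im u,\\
+\infty\to\zeta_-:&\quad G=\zeta^2f .
\end{aligned}
\end{equation}
All four are positive. On the first segment $u<0$. On the second, $\Re u\le\log(1+3\sqrt3)<2$, so $2G>\sqrt3\pi-5>0$. Since $x$ has a finite limit as $\zeta\to\infty$ in the first quadrant, $\Re x>0$ on all four segments except at $b$.

These signs also count the zeros of $P$. Follow the upper boundary of $D_L$ from the real axis near $0$, where $P\simeq-\zeta^2$ and $\arg P=\pi$. A small arc raises $\arg P$ to $5\pi/3$. On the first three segments, $\arg P$ stays within $\pi/2$ of $4\pi/3$, $2\pi/3$ and $\pi/2$, respectively. It tends to $\pi$ at $b$ and to $0$ at $i\infty$. A large arc back to the real axis lowers it to $-\pi$. The clockwise half-circuit thus contributes $-2\pi$, and $P$ has exactly two zeros in $D_L$. They are the horizons.

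Let $\xi<\xi_{cr}$ and slit $D_L$ along $[\zeta_-,\infty)$. On the slit domain, $q=e^{2\kappa x}$ is holomorphic and has a single, simple zero at $\zeta_h$. It diverges at $0$ and at $\zeta_-$, and its boundary values satisfy $|q|>1$ except at $b$ and $\bar b$. Therefore every point of the closed unit disc other than $q(b)$ and $q(\bar b)$ has exactly one preimage, and the inverse map is holomorphic there.

Near $\bar b$ the domain covers $-4\pi/3<\Im u<0$, which by Eq.~\eqref{sw} is asymptotically the sector $-5\pi/3<\arg s<-\pi/3$. This sector contains a left half-disc in $s$. By uniqueness, the inverse near $q(\bar b)$ is the local solution \eqref{sw}, and $q(\bar b)$ has no interior preimage. Now $q$ decreases from $+\infty$ to $-\infty$ on $(0,\zeta_-)$. Hence $q(\bar b)$ is not real, and the upper half-disc corresponds to $\Im\zeta<0$. This gives $0<2\kappa h<\pi$ and proves (i) for $\xi<\xi_{cr}$.

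For $\xi=\xi_{cr}$ the same argument applies to $x$ itself, which is single valued on the slit domain. Near the double zero, $x\simeq{\rm const}/(\zeta-\zeta_h)$ with a positive constant, and elsewhere $\Re x$ is bounded below. So a large negative $x$ has exactly one preimage.

\emph{The right half-plane.} Let $Q$ be the quadrilateral $(0,\sqrt3b,\sqrt3b^2,-\sqrt3/2)$, with the principal branch of $u$. It contains no zero of $P$ other than the vertex $0$. Indeed, $\Im P<0$ for $\pi/3<\arg\zeta\le\pi/2$, $\Re P>0$ for $\pi/2\le\arg\zeta\le2\pi/3$, and $\Im P>0$ for $2\pi/3\le\arg\zeta<\pi$. On its boundary,
\begin{equation}
\label{right}
\begin{aligned}
b\to\sqrt3b:&\quad 2G=\mu(\Re u-\sqrt3\pi)-|\zeta|^2, &&\Re u<2,\\
\sqrt3b\to\sqrt3b^2:&\quad G=\Re\zeta^2-\mu\Re u, &&\Re u>0,\\
\sqrt3b^2\to-\sqrt3/2:&\quad G=\Im\zeta^2-\mu\Im u, &&\Im u\ge0,\\
-\sqrt3/2\to0:&\quad G=\mu u-\zeta^2, &&u<0 .
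\end{aligned}
\end{equation}
All four are negative in the interior of the segments, so $\Re x<0$ along this path after $b$.

By (i), the gap $(-ih,ih)$ corresponds to an arc in $D_L$ from $b$ to $\bar b$, which crosses the real axis once, between $0$ and $\zeta_h$. Take the part of $D_L$ between this arc and the segments $[0,b]$ and $[0,\bar b]$. Attach $Q$ and its mirror image to it along these two segments. On the resulting simply connected surface, $x$ is holomorphic. Its finite boundary values lie in $[-ih,ih]$ or in $\Re x<0$. It is unbounded only near $\zeta=0$, where $x\simeq a/\zeta$, so a large positive $x$ has one preimage. The same is then true of every $x\notin[-ih,ih]$ with $\Re x\ge0$. By uniqueness, this inverse joins the previous one across the gap. This proves (ii).

Finally, inverting $x=r+2M\log r+{\rm const}+O(1/r)$ shows that $V$ is holomorphic and $O(|x|^{-2})$ for large $|x|$ with $|\arg x|\le3\pi/4$. On the left, $V$ is a holomorphic function of $q$ that vanishes at $q=0$. In the extremal case it is instead holomorphic and $O(|x|^{-2})$ for large $|x|$ with $|\arg(-x)|\le3\pi/4$.

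\subsection{Transfer matrices}

Write $\Psi=Ae^{kx}+Be^{-kx}$ and $d\Psi/dx=k(Ae^{kx}-Be^{-kx})$. Equation~\eqref{master} becomes
\begin{equation}
\label{system}
\frac{d}{dx}\begin{pmatrix}A\\B\end{pmatrix}=\frac{V}{2k}N(kx)\begin{pmatrix}A\\B\end{pmatrix},\qquad
N(t)=\begin{pmatrix}1&e^{-2t}\\-e^{2t}&-1\end{pmatrix}.
\end{equation}
For the solution that starts from $(1,0)$, put $\tilde B=Be^{-2kx}$. Then
\begin{equation}
A=1+\int^x\frac{V}{2k}(A+\tilde B)\,dx',\qquad
\tilde B=-\int^xe^{-2k(x-x')}\frac{V}{2k}(A+\tilde B)\,dx' .
\end{equation}
If the exponential is bounded along the path and $\delta=\int|V\,dx/k|$ is small, iteration gives
\begin{equation}
\label{volterra}
A=1+O(\delta),\qquad \tilde B=O(\delta).
\end{equation}
On a ray where $V$ is bounded and integrable, and the exponential decays at a rate proportional to $|k|$, this improves to
\begin{equation}
\label{ray}
A=1+O(k^{-1}),\qquad \tilde B=O(k^{-2}).
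\end{equation}

We also need the effect of passing the point $ih$. Set $t=\lambda s$, where $\lambda$ is $k$ or $e^{i\pi}k$, and use the basis $(e^t,e^{-t})$. The inner part $\mathcal C$ of the path runs down the imaginary $t$ axis from $i|\lambda|^{1/2}$ to $-i|\lambda|^{1/2}$, in units $M=1$. It avoids $t=0$ along the right unit semicircle. The outer parts lead straight away from $ih$, stay clear of other singular points and keep $\Re t$ bounded. We claim that the transfer matrix is
\begin{equation}
\label{T}
\mathcal T=\begin{pmatrix}1+O(\eta)&O(\epsilon\eta)\\ S(\lambda)+O(\epsilon\eta)&1+O(\eta)\end{pmatrix},\qquad \epsilon=|S|,
\end{equation}
where, with $L=L(|\lambda|)$,
\begin{align}
\VI:&\qquad S=\frac{2\pi i}{L}\exp\Big[-\frac{i}{L}\Big(\arg\lambda+\varphi-\frac\pi2\Big)\Big], &&\eta=L^{-2},\label{SI}\\
\VII:&\qquad S=\frac{\pi i\,r_b}{3\xi\lambda}, &&\eta=L^{-1}.\label{SII}
\end{align}

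For $\VI$ we perturb around a Bessel equation, as was done for Schwarzschild in \cite{MS}. The outer parts contribute $O(|\lambda|^{-1/2})$. On $\mathcal C$ the generator of Eq.~\eqref{system} is $s^2\VI N(t)\,dt/(2t^2)$. Let $w_0$ be the value of $w$ at $s=1/\lambda$, and let $g=1/(w_0+2)$. Equations~\eqref{sw} and \eqref{local} give
\begin{equation}
w=w_0-\log t+O\Big(\frac{1+|\log t|}{L}\Big),\qquad
s^2\VI=g+g^2\log t+O\Big(\frac{(1+|\log t|)^2}{L^3}\Big).
\end{equation}
The integral $\int_{\mathcal C}(1+|\log t|)^2|dt/t^2|$ is bounded, so iteration yields
\begin{equation}
\mathcal T=\mathcal T_0+g^2\int_{\mathcal C}N(t)\frac{\log t}{2t^2}\,dt+O(L^{-3}).
\end{equation}
Here $\mathcal T_0$ belongs to the potential $g/s^2$, and $\mathcal C$ may be extended to infinity within the error.

The potential $g/s^2$ has the solution $\sqrt t\,K_\nu(t)$ with $\nu^2=1/4+g$. The identity $K_\nu(te^{-i\pi})+K_\nu(te^{i\pi})=2\cos(\pi\nu)K_\nu(t)$ shows that $\mathcal T_0$ is lower triangular with unit diagonal. Its lower entry is $-2i\cos\pi\nu=2\pi i(g-g^2)+O(g^3)$. In the integral, three entries vanish on closing the contour to the right. The lower left entry is $2\pi i(1-\gamma_E-\log2)$, as one finds by differentiating Hankel's formula $\int_{1-i\infty}^{1+i\infty}e^{2t}t^{-z}dt=2\pi i\,2^{z-1}/\Gamma(z)$ at $z=2$. Therefore
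\begin{equation}
\mathcal T_{21}=\frac{2\pi i}{w_0+2+\gamma_E+\log2}+O(L^{-3}).
\end{equation}
Since $w_0+\log w_0=\log(\lambda s_0)+O(1/L)$, the denominator equals $L+i(\arg\lambda+\varphi-\pi/2)+O(1/L)$. This proves Eq.~\eqref{SI}.

For $\VII$ we have $\delta=O(L/|\lambda|)$. So the diagonal entries are $1+O(L/|\lambda|)$, and all iterates beyond the first are $O(L^2/|\lambda|^2)$. In the off-diagonal entries of the first iterate, an integration by parts bounds the outer contribution by $O(|\lambda|^{-3/2})$. On $\mathcal C$, the relative error in Eq.~\eqref{local} and its derivative with respect to $\log t$ are $O(1/L)$. A further integration by parts bounds its contribution by $O(1/(|\lambda|L))$. What remains is $\mp(r_b/6\xi\lambda)\int_{\mathcal C}e^{\pm2t}dt/t$, which on the extended contour equals $S$ for the upper sign and zero for the lower. This proves Eq.~\eqref{SII}.

\section{Quasinormal modes}
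\label{sec:qnm}

\subsection{Quantization condition}

Let $\xi<\xi_{cr}$ and fix a large $Y$. For $-\pi/8\le\arg k\le5\pi/8$, the function $e^{kx}$ decays along the ray $iY+e^{3\pi i/4}\mathbb R_+$. The solution that starts from $(1,0)$ at the far end of this ray is holomorphic in $k$. For $\arg k>\pi/2$ the ray can be rotated to the real axis, so this solution is the continuation of $\Psi_\infty$. It satisfies Eq.~\eqref{ray} at $iY$.

From $iY$ we follow the imaginary axis down to $-ip$. We pass $ih$ on the right, and $-ih$ and $ih-ip$ on the left, along semicircles of radius $1/|k|$. Statements (i) and (ii) show that this path is allowed.

On the left, $\Psi_h$ is $e^{-kx}$ times a power series in $q$, and the other Frobenius solution $\chi_+$ is $e^{kx}$ times such a series. For $\sin kp\ne0$, the condition $\Psi_\infty\propto\Psi_h$ is therefore equivalent to
\begin{equation}
\label{floquet}
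\Psi_\infty(x-ip)=e^{ikp}\Psi_\infty(x).
\end{equation}
For $0\le\arg k\le\pi/2$, Eq.~\eqref{volterra} holds on the whole path with $\delta=O(1/L)$. Equation~\eqref{floquet} at $x=0$ then requires $e^{2ikp}=1+O(1/L)$. Thus \emph{every} large QNM has $k$ close to $\kappa\mathbb N$, and it suffices to study the strip $|\Im k|\le\kappa$ with $\Re k$ large.

Let $\chi_-\sim e^{-kx}$ be the solution that decays as $x\to+\infty$, and normalize $\chi_+\sim e^{kx}$ as $x\to-\infty$. Both are holomorphic in $k$ and real for real $k$ and $x$. By Eq.~\eqref{ray} they form a basis. At $x=0$ it agrees with $e^{\pm kx}$ up to diagonal errors $O(k^{-1})$ and off-diagonal errors $O(k^{-2})$. The shift by $-ip$ preserves Wronskians and multiplies $\chi_+$ by $e^{-ikp}$. We can thus define holomorphic functions $\Sigma$ and $\rho$ by
\begin{equation}
\chi_-(x-ip)=e^{ikp}\chi_-(x)-2i\Sigma(k)\chi_+(x),\qquad
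\Psi_\infty\propto\chi_++\rho(k)\chi_- .
\end{equation}
Equation~\eqref{floquet} becomes the exact condition
\begin{equation}
\label{F}
F(k)\equiv\sin kp+\Sigma(k)\rho(k)=0 .
\end{equation}
For real $k$, complex conjugation turns the shift into its inverse, which is $\chi_-(x+ip)=e^{-ikp}\chi_-+2i\Sigma\chi_+$. Hence \emph{$\Sigma$ is exactly real for real $k$}. This property will fix the sign of $\Re\omega_n$.

We now apply Eq.~\eqref{T} at the three singular points, writing $S_R=S(k)$ and $S_L=S(e^{i\pi}k)$. The passage at $ih$ follows $\mathcal C$ with $\lambda=k$. The passage at $ih-ip$ follows $\mathcal C$ backwards with $\lambda=e^{i\pi}k$. The passage at $-ih$ is the mirror image of the forward passage with $\lambda=e^{i\pi}k$. For real $k$, and within the errors of Eq.~\eqref{T}, they act as
\begin{equation}
\begin{aligned}
ih:&\quad B\to B+S_Re^{2ikh}A,\\
-ih:&\quad A\to A+\bar S_Le^{2ikh}B,\\
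ih-ip:&\quad A\to A-S_Le^{2ik(p-h)}B .
\end{aligned}
\end{equation}
Applying the first to $\Psi_\infty$ and the other two to $\chi_-$, we obtain
\begin{equation}
\label{rhoSigma}
\rho=S_Re^{2ikh}+O(\epsilon\eta),\qquad
\Sigma=\Im\big[S_Le^{ik(p-2h)}\big]+O(\epsilon\eta).
\end{equation}
The same matrices give $\rho,\Sigma=O(\epsilon)$ throughout the strip. By Cauchy's estimate, their derivatives are also $O(\epsilon)$ near the real axis.

\subsection{Higher overtones}

By Rouch\'e's theorem, $F$ has one simple zero $k_n$ near $\kappa n$ for each large integer $n$, and no other large zeros in the strip. Moreover,
\begin{equation}
k_n=\kappa n-\frac{(-1)^n}{p}\Sigma(\kappa n)\rho(\kappa n)+O(\epsilon^4).
\end{equation}
Put $L_n=L(\kappa n)$ and $\vartheta_n=\pi\alpha n+\pi/(2L_n)$. At $k=\kappa n$, Eq.~\eqref{rhoSigma} gives, up to $O(\epsilon\eta)$,
\begin{equation}
\label{values}
\begin{aligned}
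\VI:&\quad(-1)^n\Sigma=\epsilon\cos(\vartheta_n+\varphi/L_n), &&\rho=i\epsilon\,e^{i(\vartheta_n-\varphi/L_n)},\\
\VII:&\quad(-1)^n\Sigma=-\epsilon\cos(\pi\alpha n-\pi/3), &&\rho=i\epsilon\,e^{i(\pi\alpha n+\pi/3)} .
\end{aligned}
\end{equation}
The frequencies $\omega_n=-ik_n$ are therefore
\begin{align}
\VI:&\qquad\omega_n=-i\kappa n-\frac{2\pi\kappa}{L_n^2}\Big[e^{2\pi i\alpha n+i\pi/L_n}+e^{-2i\varphi/L_n}+O(L_n^{-2})\Big],\label{mainI}\\
\VII:&\qquad\omega_n=-i\kappa n+\frac{\pi a^2}{18\kappa\xi^2n^2}\Big[e^{2\pi i\alpha n}+e^{2\pi i/3}+O(L_n^{-1})\Big].\label{mainII}
\end{align}
\emph{For every $\ell$ and every $0<\xi<\xi_{cr}$, the QNMs of sufficiently large modulus are exactly those $\omega_n$ that have $\Re\omega_n>0$.} The label $n$ refers to the nearby point $-i\kappa n$ and need not be the rank of the mode among the QNMs.

The multipole number enters only through the errors. The scalar potential $f[\ell(\ell+1)/r^2+f'/r]$ merely reverses the sign of $S$ in Eq.~\eqref{SII}. Every result for $\VII$ therefore also holds for a massless scalar field.

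In both cases $\omega_n+i\kappa n$ lies, to leading order, on a small circle through the origin, at the phase $2\pi\alpha(\xi)n$. The number of turns made by this term as $\xi$ varies is proportional to $n$. This agrees qualitatively with the spirals of Ref.~\cite{Stashko} and the non-monotonic overtones of Ref.~\cite{Shi}.

\subsection{Number of modes on the physical sheet}

Let $\mathcal N(n)$ be the number of labels $m\le n$, beyond a fixed large one, with $\Re\omega_m>0$. It depends on the arithmetic nature of $\alpha$, so we first examine $\alpha(\xi)$.

On the ray in Eq.~\eqref{h}, $f$ equals $1+\mu e^{2\pi i/3}$ times a positive function of $|r|/a$, the factor multiplying the second term only. It is bounded away from zero for complex $\mu$ near the positive axis, so $h$ is analytic in $\xi$ up to and including $\xi_{cr}$. Thus $\alpha$ is real analytic on $(0,\xi_{cr})$, takes values in $(0,1)$, and tends to zero with $\kappa$ at $\xi_{cr}$. In particular, it is constant on no interval. It follows that $\alpha$ is rational for a dense set of $\xi$. It also follows that $\alpha$ is irrational and not a Liouville number for almost every $\xi$.

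For $\VII$, Eq.~\eqref{mainII} shows that $\Re\omega_n$ has the sign of $\cos(2\pi\alpha n)-1/2+O(1/L_n)$. Weyl's equidistribution theorem gives
\begin{equation}
\VII:\qquad \mathcal N(n)/n\to1/3\qquad(\alpha\ \text{irrational}).
\end{equation}
For rational $\alpha$, all large multiples of the denominator give QNMs. The tower is thus infinite for every $\xi<\xi_{cr}$.

For $\VI$, the circle in Eq.~\eqref{mainI} reaches into $\Re\omega>0$ by only $O(L_n^{-4})$, which is the size of the error. The reality of $\Sigma$ resolves this. Write $k_n=k'+ik''$, so that $k''=\Re\omega_n$. Between $k'$ and $k_n$ we have $dF/dk=(-1)^np\,[1+O(\epsilon^2)]$. The imaginary part of $F(k_n)=0$ then reads
\begin{equation}
(-1)^np\,k''\,[1+O(\epsilon^2)]=-\Sigma(k')\Im\rho(k').
\end{equation}
Replacing $k'$ by $\kappa n$ changes each factor on the right by $O(\epsilon^3)$. Equation~\eqref{values} now gives
\begin{equation}
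\label{sign}
\Re\omega_n=-\frac{4\pi\kappa}{L_n^2}\Big[\cos\Big(\vartheta_n+\frac{\varphi}{L_n}\Big)+O(L_n^{-2})\Big]\Big[\cos\Big(\vartheta_n-\frac{\varphi}{L_n}\Big)+O(L_n^{-2})\Big].
\end{equation}
A QNM occurs when the two brackets have opposite signs. Denoting the distance to the nearest integer by $\|\cdot\|$, this means
\begin{equation}
\label{window}
\Big\|\alpha n-\frac12+\frac1{2L_n}\Big\|<\frac{|\varphi|}{\pi L_n},
\end{equation}
up to an uncertainty $O(L_n^{-2})$ in the endpoints of the window. There are three consequences.

First, for irrational $\alpha$ the window shrinks to a point, and Weyl's theorem gives $\mathcal N(n)/n\to0$.

Second, \emph{for rational $\alpha$ the tower terminates, for every $\ell$}. In this case $\|\alpha n-1/2\|$ takes finitely many values. The nonzero ones violate Eq.~\eqref{window} at large $n$. So does the value zero, because $|\varphi|/\pi<1/6$. The QNM spectrum is therefore bounded for a dense set of $\xi$.

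Third, let $\alpha$ be irrational and not Liouville. Then there is $\sigma>0$ such that the number of $m\le n$ with $\alpha m\bmod1$ in an interval $J$ is $n|J|+O(n^{1-\sigma})$, uniformly in $J$ (Ref.~\cite{KN}, Chap.~2, Theorem~3.2). For $n/\log^2n\le m\le n$ we have $1/L_m=1/\log n+O(\log\log n/\log^2n)$. To this accuracy, all these labels share one window of length $2|\varphi|/(\pi\log n)$. The smaller labels contribute at most $n/\log^2n$. Hence, \emph{for almost every $\xi$ and every $\ell$},
\begin{equation}
\label{count}
\VI:\qquad\mathcal N(n)=\Big|\frac13-\frac{\sqrt3\,a}{2\pi M}\Big|\,\frac{n}{\log n}+O\Big(\frac{n\log\log n}{\log^2n}\Big).
\end{equation}
The coefficient vanishes only at $\xi=4\pi^3M^2/(243\sqrt3)\simeq0.295M^2$. A generic BMP BH thus has infinitely many axial QNMs, but they occupy a vanishing fraction of the positions $-i\kappa n$.

\subsection{Extremal black hole}

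For $\xi=\xi_{cr}$, the solution $\Psi_h$ is continued in the same way as $\Psi_\infty$, using the ray $-iY+e^{-i\pi/4}\mathbb R_+$. At $-iY$ it obeys Eq.~\eqref{ray} with the two exponentials exchanged. We carry $\Psi_\infty$ down to $-iY$, passing $ih$ on the right and $-ih$ on the left. For $0\le\arg k\le\pi/2$, Eq.~\eqref{volterra} applies with $\delta=O(1/L)$. The Wronskian of the two solutions is then $-2k[1+O(1/L)]$, which does not vanish. \emph{For both potentials and every $\ell$, the QNM spectrum of the extremal BH is bounded.}

\section{Grey-body factors and the correspondence with QNMs}
\label{sec:gb}

For a real frequency $\Omega>0$, the solution $\Psi_\infty$ tends to $Ae^{i\Omega x}+Be^{-i\Omega x}$ at the horizon. The reflection probability is the same from either side of the barrier, so the grey-body factor satisfies $1-\Gamma_\ell=|B/A|^2$. This quantity has been related to the spectral amplitude of the ringdown \cite{Oshita}.

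As in the classical treatment of reflection above a barrier \cite{PK}, we move the path up to the nearest singularity. By Sec.~\ref{sec:global}, the real axis can be shifted to $\Im x=h$, with a small detour below $ih$. The limits of $A$ and $B$ are unchanged, because $V$ decays at both ends of the strip. With $\lambda=i\Omega$, this is the path of Eq.~\eqref{T}. Hence $B/A=S(i\Omega)e^{-2h\Omega}[1+O(\eta)]$, and for $0<\xi\le\xi_{cr}$
\begin{align}
\VI:&\qquad1-\Gamma_\ell(\Omega)=\frac{4\pi^2}{L(\Omega)^2}\,e^{-4h\Omega}\,[1+O(L^{-2})],\label{gbI}\\
\VII:&\qquad1-\Gamma_\ell(\Omega)=\frac{\pi^2a^2}{9\xi^2\Omega^2}\,e^{-4h\Omega}\,[1+O(L^{-1})].\label{gbII}
\end{align}
Below extremality $4h=\alpha/T_H$, where $T_H=\kappa/2\pi$. Since $\alpha<1$, the reflection decays more slowly than the Boltzmann factor.

The correspondence of Ref.~\cite{KZ}, tested in \cite{Shi}, has the form $\Gamma_\ell=(1+e^{2\pi i\mathcal K})^{-1}$, where $i\mathcal K$ is a real polynomial in $\Omega^2$ built from $\omega_0$ and $\omega_1$. It is designed for large $\ell$ and for frequencies near the top of the barrier. At fixed $\ell$ it cannot reproduce the exponent $-4h\Omega$.

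The high overtones supply a correspondence for this regime. For $\xi<\xi_{cr}$ define $d_n=\omega_{n+1}-\omega_n+i\kappa$, using the full sequence on both sides of the cut. Equations~\eqref{mainI} and \eqref{mainII} give
\begin{equation}
d_n=\mp\frac{\kappa\epsilon^2}{2\pi}\,e^{2\pi i\alpha n}\,(e^{2\pi i\alpha}-1)\,[1+O(1/\log n)].
\end{equation}
The sequence thus determines $\kappa=\lim i(\omega_{n+1}-\omega_n)$ and $e^{2\pi i\alpha}=\lim d_{n+1}/d_n$. The latter fixes $\alpha$ uniquely, because $0<\alpha<1$. Eliminating $\epsilon^2$ from Eqs.~\eqref{gbI} and \eqref{gbII}, we find
\begin{equation}
\label{corr}
1-\Gamma_\ell(\Omega)=\frac{\pi|d_n|}{\kappa\sin\pi\alpha}\,e^{-2\pi\alpha\Omega/\kappa}\,[1+O(1/\log n)],\qquad n=\lfloor\Omega/\kappa\rfloor .
\end{equation}
The right-hand side contains only spectral data and has the same form for both potentials. Its relative error tends to zero at every fixed $\ell$, including $\ell=2$.

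\section{Conclusions}
\label{sec:concl}

We have found all axial QNMs of large modulus of the BMP BH, for every multipole and every $0<\xi\le\xi_{cr}$. Below extremality the frequencies approach $-i\kappa n$. This extends the limit of Ref.~\cite{DPS} to gravitational perturbations of a metric with logarithmic singularities.

The next term shows that most of these frequencies have left the physical sheet. For the potential of Ref.~\cite{Shi}, the number that remain grows like $n/\log n$ for almost every $\xi$ and is bounded for a dense set of $\xi$. For the generalized Regge-Wheeler potential, one third generically remain. The two treatments of the effective fluid, which differ by a few percent in the fundamental mode at $\xi=0.2M^2$, thus give qualitatively different towers. At extremality both towers terminate. The same branch point fixes the high-frequency grey-body factors and ties them to the overtones through Eq.~\eqref{corr}.

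These results are asymptotic, and we have not made the constants in the errors explicit. For $\xi=0.2M^2$ the expansion parameter $\epsilon$ is about $27/n$ for $\VII$, whereas for $\VI$ it falls below one only at $n$ of several thousand. The formulas therefore do not replace the numerical values of the first overtones. The intermediate range of $n$, the polar sector and rotating BHs remain to be studied.

\end{document}
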